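\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\tX}{\tilde{X}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\upi}{\underline{\pi_1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FEt}{\mathrm{FEt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Schemes of paths and loops]{Universal covers and fundamental
groups as schemes of paths and loops}
\author{Claude}
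\date{Autonomous unpublished manuscript}

\begin{abstract}
In topology, the universal cover consists of paths, and two paths with
the same ends differ by a loop. We use this to give a short proof of the
theorem of Vakil and Wickelgren that a connected quasicompact
quasiseparated scheme has a universal cover, whose adjoint bundle is a
canonical group scheme with the \'etale fundamental groups as geometric
fibers. The proof needs no Galois closures, no effectivity of descent,
and no classification of covers by the fundamental group.

\medskip\noindent
\textsc{R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de
Vakil et Wickelgren sur le rev\^etement universel d'un sch\'ema et son
fibr\'e adjoint, en d\'ecrivant le premier comme un sch\'ema de chemins
et le second comme un sch\'ema de lacets.
\end{abstract}

\maketitle

\section{Introduction}

This note carries over to schemes the most familiar description of the
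universal cover, the one by paths. Let $X$ be a connected manifold with
base point $x$. A point of the universal cover $\tX$ is a homotopy class
of paths leaving $x$, and the homotopy classes of loops, based anywhere,
form a bundle of groups $\upi(X)\to X$. Two paths $a,b$ with the same
endpoint differ by exactly one loop $b^{-1}a$ at $x$, and by exactly one
loop $ab^{-1}$ at the endpoint. The first fact makes $\tX$ a principal
$\pi_1(X,x)$-bundle, and the second makes $\upi(X)$ its adjoint bundle.
No classification of covering spaces is involved.

Vakil and Wickelgren \cite{VW} proved the corresponding theorem for a
connected quasicompact quasiseparated scheme $X$. It has three parts.
There is a universal cover $\tX$, itself a scheme, unique up to
isomorphism. The adjoint bundle $(\tX\times_X\tX)/\Aut(\tX/X)$, which
they call the \emph{fundamental group family}, exists as a group scheme
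and does not depend on $\tX$. Finally, its geometric fibers are
canonically the \'etale fundamental groups, topology included.

We reprove all three parts (Theorem~\ref{main}) by making the
topological argument valid for schemes. The steps are these.
(1)~Take the inverse limit $\tX$ of \emph{all} pointed finite \'etale
covers, connected or not. A pointed finite \'etale cover of $\tX$ is
pulled back from a term of this very system, so it has a section. This
one observation gives both connectedness and simple connectivity
(Proposition~\ref{exists}).
(2)~Read the universal property of the limit as saying that the points
of $\tX$ are paths (Proposition~\ref{paths}).
(3)~Define $\upi(X)$ as the scheme of loops, which is cut out by
equations in a product of general linear groups
(Proposition~\ref{loops}). Its group law, its independence of choices
and its fibers are visible from the definition.
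(4)~Recognize it as the adjoint bundle by the formula
$(a,b)\mapsto ab^{-1}$.

\subsection{Relation to earlier work}
Theorem~\ref{main} is \cite[Props.~3.1--3.4, Defs.~7--8, Cor.~4.1,
Thm.~4.1]{VW}. The proof there begins by classifying the trivial
covering spaces through a topology on their sections. It builds $\tX$
from connected covers, and establishes connectedness and simple
connectivity by separate arguments. It then constructs the adjoint
bundle and its group law by fpqc descent, and proves a functoriality
statement to remove the choices. The fibers are identified by a second
descent argument together with Grothendieck's classification of covers.
Here the two arguments about $\tX$ become one, and the other stages are
replaced by the division of paths. We use definitions from \cite{VW},
but none of its results.

The quickest other route known to us starts from Grothendieck's
equivalence between profinite-\'etale covers and profinite
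$\pi_1$-sets \cite[Exp.~V, \S\S4--5]{SGA1}. The translation action of
$\pi_1$ on itself gives $\tX$, and the conjugation action gives the
family, which as a pro-object goes back to that expos\'e. This is short
only once the equivalence is granted. To prove it one verifies the
axioms of a Galois category, including the existence of quotients by
finite groups, and then develops connected objects, Galois closures and
the main theorem; see \cite{Ca,Le}. One must still show that $\tX$ is
simply connected, since the equivalence concerns covers of $X$ and not
of $\tX$. The proof below uses none of that theory. Deligne's
construction of the family for Noetherian schemes \cite[\S10]{D1},
through a lisse sheaf on $X\times X$, is discussed in
\cite[\S1.1]{VW}.

The ideas we combine are old. Paths as isomorphisms of fiber functors
are Grothendieck's. Representing such isomorphisms by a scheme, which is
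then a torsor under the automorphisms of either functor, is the method
of Tannakian theory \cite{N,D2}. The closest instance we know is due to
Esnault and Hai \cite[Thm.~2.7, Cor.~4.5]{EH}, who treat smooth
varieties in characteristic $0$ by applying Tannaka duality to finite
connections. Our functor $I_T$ plays the role of their tautological
fiber functor, but we need no duality theorem. The limit in step (1) is
the standard pro-object attached to a left exact functor, and the
argument applied to it is the usual one for strict henselizations. What
we offer is the observation that these ideas, taken in this order,
prove the whole theorem directly.

\subsection{Conventions}\label{conventions}
Connected spaces are nonempty, and qcqs abbreviates quasicompact and
quasiseparated. Unless another base is shown, maps and products are over
$X$. We write $Y(T)=\Maps_X(T,Y)$ and $Y_T=Y\times T$, and $Y(x)$ for
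the set of lifts to $Y$ of a geometric point
$x\colon\Spec\Omega\to X$. The letter $E$ denotes an object of the
category $\FEt_X$ of finite \'etale $X$-schemes. When forming limits we
replace $\FEt_X$ by an equivalent small category. As in
\cite[Exp.~V, \S7]{SGA1}, $\pi_1(X,x)$ is the automorphism group of the
functor $E\mapsto E(x)$, topologized as a closed subgroup of
$\prod_E\Sym(E(x))$.

The proof relies on the following general facts about schemes.
\begin{itemize}
\item[(F1)] Finite \'etale morphisms are stable under composition and
base change. They are finite locally free, hence open, closed and of
locally constant degree. Their diagonals and sections are open and
closed immersions, and their geometric fibers are finite disjoint
unions of copies of $\Spec\Omega$. Every map in $\FEt_X$ is finite
\'etale.
\item[(F2)] A cofiltered system of schemes $Z_i$ with affine transition
maps has a limit, given by the colimit of the algebras of functions. Its
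underlying space is the limit of the underlying spaces
\cite[8.2.3, 8.2.9]{EGA}. (A cofiltered index category can always be
replaced by a directed set \cite[Tag 0032]{St}.)
\item[(F3)] If moreover the $Z_i$ are qcqs, then every finite \'etale
scheme over $\varprojlim Z_i$ is pulled back from a finite \'etale
scheme over some $Z_i$ \cite[8.8.2, 8.10.5, 17.7.8]{EGA}.
\end{itemize}
Fact (F3) expresses that a finite \'etale cover of a qcqs scheme is
described by finitely many equations. It is an input to \cite{VW} as
well, and we use it once.

\section{From covering spaces to simple connectivity, via one point}

We recall the definitions of \cite{VW}, and then reduce ``connected and
simply connected'' to a single condition.

\begin{definition}
A morphism $Y\to Z$ is a \emph{covering space}, or is
\emph{profinite-\'etale}, if $Y$ is a cofiltered limit of finite \'etale
$Z$-schemes. For $Z$ connected, it is \emph{Yoneda trivial} if
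$\Maps_Z(Z,Y)\to\Maps_Z(T,Y)$ is bijective for every connected
$Z$-scheme $T$. A connected scheme is \emph{simply connected} if each of
its covering spaces is Yoneda trivial.
\end{definition}

\begin{definition}
Let $U\to X$ be a covering space with $U$ and $X$ connected. It is a
\emph{universal cover} if $U$ is simply connected, and it is
\emph{Galois} if the projection $U\times U\to U$ is Yoneda trivial. The
group $\Aut(U/X)$ is topologized by pointwise convergence of the graphs
$U\to U\times U$.
\end{definition}

A base change of a covering space is a covering space, so every
universal cover is Galois.

\subsection{Example: constant covering spaces}
For a profinite set $S=\varprojlim S_i$, with the $S_i$ finite, put
$\underline{S}=\varprojlim\coprod_{S_i}X$. Then $\underline{S}(T)$ is
the set of continuous maps $T\to S$. By (F2), the underlying space of
$\underline{S}_T$ is the topological product of $S$ and $T$. If $S$ is a
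profinite group, pointwise multiplication makes $\underline{S}$ a group
scheme.

\medskip
Lifts are unique for the usual reason:

\begin{lemma}\label{rigid}
Let $Y\to Z$ be a covering space. Two $Z$-maps $T\to Y$ which agree at a
geometric point of each connected component of $T$ are equal.
\end{lemma}

\begin{proof}
It suffices to treat $Y$ finite \'etale over $Z$. The equalizer is then
an open and closed subscheme of $T$ meeting every component.
\end{proof}

Connectedness and simple connectivity can be tested together:

\begin{proposition}\label{test}
A scheme $Z$ with a geometric point $z$ is connected and simply
connected if and only if
\begin{itemize}
\item[$(*)$] for every finite \'etale $W\to Z$ and every lift $w$ of
$z$, there is a section $s_w\colon Z\to W$ with $s_w(z)=w$.
\end{itemize}
In that case the $s_w$ define an isomorphism $\coprod_w Z\to W$.
\end{proposition}

\begin{proof}
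Assume $(*)$. An open and closed subscheme containing $z$ is finite
\'etale over $Z$, so it has a section and equals $Z$. Thus $Z$ is
connected. For any $W$, the $s_w$ are open and closed immersions, and
they are disjoint by Lemma~\ref{rigid}. The complement of their union is
finite \'etale of degree $0$ at $z$, hence empty. So $W=\coprod_w Z$,
which is Yoneda trivial. A limit of bijections is a bijection, so every
covering space of $Z$ is Yoneda trivial. For the converse, take $T$ to
be the point $z$ in the definition of Yoneda triviality.
\end{proof}

\section{The algebraic space of paths}

Until \S\ref{general}, $X$ is a connected qcqs scheme, $x$ is any
geometric point of $X$, and $\pi=\pi_1(X,x)$.

The pairs $(E,e)$ with $E\in\FEt_X$ and $e\in E(x)$ form a category,
whose morphisms are the $X$-maps preserving the marked points. We do not
ask that $E$ be connected. The category therefore has fiber products as
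well as the final object $(X,x)$, so it is cofiltered.

\begin{definition}\label{tX}
Let $\tX=\varprojlim_{(E,e)}E$, with projections $p_e\colon\tX\to E$.
Let $\tx\in\tX(x)$ be the point with $p_e(\tx)=e$ for all $(E,e)$.
\end{definition}

By construction $\tX$ is a covering space of $X$, and
\begin{equation}\label{natural}
f\circ p_e=p_{f(e)}\qquad\text{for every map $f\colon E\to E'$ and every
$e\in E(x)$.}
\end{equation}

\begin{proposition}\label{exists}
The scheme $\tX$ is a universal cover of $X$.
\end{proposition}

\begin{proof}
We check $(*)$. Let $W\to\tX$ be finite \'etale and let $w$ lift $\tx$.
Each $E$ is qcqs, so by (F3) we have $W=E'\times_E\tX$ for some $(E,e)$
and some finite \'etale $f\colon E'\to E$. Write $w=(e',\tx)$, so that
$f(e')=e$. The pair $(E',e')$ is itself a term of the limit, and
$f\circ p_{e'}=p_e$ by \eqref{natural}. Hence $(p_{e'},\id)$ is a
section of $W$ through $w$.
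\end{proof}

There are no other universal covers:

\begin{proposition}\label{unique}
The pair $(\tX,\tx)$ is initial among pointed covering spaces of
$(X,x)$. Every universal cover $U$ has a point $u$ over $x$, and
$(U,u)\cong(\tX,\tx)$ for every such $u$.
\end{proposition}

\begin{proof}
Let $(Y,y)=\varprojlim(Y_i,y_i)$ with $Y_i\in\FEt_X$. By
\eqref{natural} the maps $p_{y_i}$ define a pointed map $\tX\to Y$. It
is unique by Lemma~\ref{rigid}, as $\tX$ is connected.

Write $U=\varprojlim U_i$ with $U_i\in\FEt_X$. Each $U_i$ is nonempty,
so it has positive degree. Thus $U(x)$ is a cofiltered limit of nonempty
finite sets, and is nonempty. Given $u\in U(x)$, Yoneda triviality of
$\tX\times U\to U$ yields a section through $(\tx,u)$, that is, a
pointed map $U\to\tX$. By Lemma~\ref{rigid} it is inverse to the pointed
map $\tX\to U$.
\end{proof}

We next describe the points of $\tX$. For an $X$-scheme $T$, consider
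two functors from $\FEt_X$ to $T$-schemes, the fiber over $x$ and the
fiber over $T$:
\[
F_T(E)=\coprod_{e\in E(x)}T,\qquad\qquad I_T(E)=E_T.
\]
A $T$-automorphism of $F_T(E)$ is a locally constant map
$T\to\Sym(E(x))$, and naturality in $E$ can be checked at each point of
$T$. An automorphism of $F_T$ is therefore a continuous map $T\to\pi$:
\begin{equation}\label{autF}
\Aut(F_T)=\underline{\pi}(T).
\end{equation}

\begin{definition}
A \emph{path from $x$ to $T$} is an isomorphism of functors
$F_T\to I_T$.
\end{definition}

\begin{proposition}\label{paths}
We have $\tX(T)=\Isom(F_T,I_T)$, naturally in $T$. The path
corresponding to $a\in\tX(T)$ maps the $e$-th copy of $T$ to $E_T$ by
the section $p_e\circ a$.
\end{proposition}

\begin{proof}
A point $a$ of the limit is a family of elements $a_e\in E(T)$ with
$f\circ a_e=a_{f(e)}$ for all $f$. This is exactly a natural
transformation $F_T\to I_T$, so we need only show that each such
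transformation is invertible. Each is pulled back from the one given by
$T=\tX$ and $a=\id$. That one is invertible by the last assertion of
Proposition~\ref{test}, because $p_e$ gives the section of $E_{\tX}$
through $(e,\tx)$.
\end{proof}

From now on we identify points of $\tX$ with paths, and write
composition of natural transformations as a product. Two paths differ by
a loop at $x$:

\begin{corollary}\label{deck}
The action $g\cdot a=ag^{-1}$ makes $\tX$ a $\underline{\pi}$-torsor,
and it identifies $\pi$ with $\Aut(\tX/X)$ as a topological group.
\end{corollary}

\begin{proof}
By \eqref{autF} and Proposition~\ref{paths}, the map
\[
\underline{\pi}\times\tX\to\tX\times\tX,\qquad(g,a)\mapsto(a,ag^{-1})
\]
has the inverse $(a,b)\mapsto(b^{-1}a,a)$. So the $X$-maps $\tX\to\tX$
correspond, through their graphs, to the sections of
$\underline{\pi}_{\tX}$. These sections are constant because $\tX$ is
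connected. The underlying space of $\underline{\pi}_{\tX}$ is the
product of $\pi$ and $\tX$, so pointwise convergence of constant
sections is convergence in $\pi$.
\end{proof}

Thus for any universal cover $U$, the group $G=\Aut(U/X)$ is profinite,
and its action on $U$ extends to an action of $\underline{G}$ under
which $U$ is a torsor. The extension is unique by Lemma~\ref{rigid}.

\section{The fundamental group family as the space of loops}

We define the family without reference to a base point or a universal
cover, and then compare it with the adjoint bundle.

\begin{definition}
A \emph{loop at $T$} is an automorphism of $I_T$, that is, a family of
$T$-automorphisms $\gamma_E$ of the schemes $E_T$ commuting with all
maps in $\FEt_X$. Let $\upi(X)(T)=\Aut(I_T)$ be the group of loops at
$T$.
\end{definition}

\begin{proposition}\label{loops}
The functor $\upi(X)$ is represented by a group scheme affine over $X$.
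\end{proposition}

\begin{proof}
Let $\cA_E$ be the finite locally free $\mathcal{O}_X$-algebra of
functions on $E$. The product $P=\prod_E\GL(\cA_E)$ is a group scheme
affine over $X$, by (F2) applied to its finite subproducts. Under
$\gamma_E\mapsto(\gamma_E^{-1})^*$, the loops at $T$ are the $T$-points
of $P$ that preserve the unit and the multiplication of each $\cA_E$ and
commute with $f^*\colon\cA_{E'}\to\cA_E$ for each $f\colon E\to E'$.
Each condition says that a certain map of finite locally free sheaves on
$P$ pulls back to zero on $T$, so it defines a closed subscheme of $P$.
The intersection of these subschemes represents $\upi(X)$.
\end{proof}

\begin{definition}\label{Ad}
Let $U$ be a universal cover and $G=\Aut(U/X)$. A group scheme $A$ over
$X$, with a map $q\colon U\times U\to A$, is the \emph{adjoint bundle}
of $U$ if
\begin{itemize}
\item[(i)] $q$ is invariant under the diagonal action of
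$\underline{G}$;
\item[(ii)] $(q,\pr_j)\colon U\times U\to A\times U$ is an isomorphism
for $j=1,2$;
\item[(iii)] $q(a,b)\,q(b,c)=q(a,c)$ for all $T$ and all
$a,b,c\in U(T)$.
\end{itemize}
\end{definition}

This is the definition of \cite[\S4]{VW} written out. Conditions (i) and
(ii) say that $A$ descends $U\times U\to U$, with its diagonal action,
to $X$; this is the meaning given there to $(U\times U)/G$. Condition
(iii) says that the multiplication of $A$ is the one descended from
$(a,b,c)\mapsto(a,c)$.

\begin{theorem}[Vakil--Wickelgren]\label{main}
Let $X$ be a connected qcqs scheme.
\begin{itemize}
\item[(a)] There is a universal cover of $X$, unique up to isomorphism.
It is Galois, and with any choice of geometric point it is initial among
pointed covering spaces.
\item[(b)] For every universal cover $U$ there is a canonical map
$q_U\colon U\times U\to\upi(X)$ making $\upi(X)$ the adjoint bundle of
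$U$. For every map $h\colon U\to U'$ of universal covers,
$q_{U'}\circ(h\times h)=q_U$. Thus the adjoint bundle exists, and is
independent of $U$ up to a distinguished isomorphism.
\item[(c)] The fiber of $\upi(X)$ over any geometric point
$x\colon\Spec\Omega\to X$ is canonically the constant group scheme
$\underline{\pi_1(X,x)}_{\,\Spec\Omega}$. In particular, its underlying
topological group is $\pi_1(X,x)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We have noted that universal covers are Galois. The rest is
Propositions~\ref{exists} and~\ref{unique}, in which $x$ was arbitrary.

(b) Choose an isomorphism $U\cong\tX$. Then points $a,b\in U(T)$ are
isomorphisms $F_T\to I_T$, and we set
\[
q_U(a,b)=ab^{-1}\in\Aut(I_T).
\]
By Corollary~\ref{deck}, condition (i) reads
$(ag^{-1})(bg^{-1})^{-1}=ab^{-1}$. The inverses required in (ii) are
$(\gamma,a)\mapsto(a,\gamma^{-1}a)$ and $(\gamma,b)\mapsto(\gamma b,b)$.
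Condition (iii) reads $(ab^{-1})(bc^{-1})=ac^{-1}$.

By Lemma~\ref{rigid}, every map $\tX\to E$ is one of the $p_e$. So
Proposition~\ref{paths} describes $q_U(a,b)$ as the unique loop that
carries the section $f\circ b$ to the section $f\circ a$, for every $E$
and every $f\colon U\to E$. This description involves no choices.
Applied to the maps $f=f'\circ h$ with $f'\colon U'\to E$, it shows that
$q_U(a,b)$ has the property characterizing $q_{U'}(h\circ a,h\circ b)$.

(c) The fiber of $E$ over $x$ is $\coprod_{E(x)}\Spec\Omega$, naturally
in $E$. So $I_T=F_T$ for every scheme $T$ over $\Spec\Omega$, and
\eqref{autF} gives $\upi(X)(T)=\underline{\pi_1(X,x)}(T)$ as groups,
naturally in $T$.
\end{proof}

The proof is complete. We end with two complements, neither of which was
used above.

\subsection{Remark on finiteness conditions}\label{general}
The proofs of Proposition~\ref{loops} and Theorem~\ref{main}(c) use no
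hypothesis on $X$. So the \'etale fundamental groups of an arbitrary
scheme are the geometric fibers of a canonical group scheme. In
\cite{VW} the family is defined whenever a universal cover happens to
exist, and the next proposition covers that case too. (For the
topological counterpart of $\tX$, see \cite[\S2]{KS}.)

\begin{proposition}
For any connected scheme $X$, the scheme $\tX$ of Definition~\ref{tX} is
connected. If $X$ has a universal cover, then all of Theorem~\ref{main}
holds for $X$.
\end{proposition}

\begin{proof}
In any $(E,e)$, an open and closed neighborhood of $e$ of least degree
over $X$ is connected. So we may form the limit over connected $E$
alone. The transition maps are then surjective. So are the $p_e$, whose
fibers are cofiltered limits of nonempty finite sets.

Fix $(E,e)$. The sets $p_{e'}^{-1}(V)$, for $f\colon(E',e')\to(E,e)$ and
$V\subset E'$ open, form a basis of $\tX$, and $p_e$ maps such a set
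onto the open set $f(V)$. Hence $p_e$ is open. It is also closed, being
integral. A nonempty open and closed subset of $\tX$ therefore maps onto
every $E$. It then meets every nonempty basic open set, so it is dense,
and equals $\tX$.

The proof of Proposition~\ref{unique} used only that $X$ and $\tX$ are
connected. So if $X$ has a universal cover, then $\tX$ is one. This
replaces Proposition~\ref{exists}, the only step that needed $X$ to be
qcqs.
\end{proof}

\subsection{The family is a covering space}
Let $X$ be connected and qcqs. For a diagram $D$ consisting of finitely
many objects and maps of $\FEt_X$, the proof of
Proposition~\ref{loops} represents the automorphisms of $D$ by an
$X$-scheme $A_D$, and $\upi(X)=\varprojlim_D A_D$. By
Proposition~\ref{paths}, $D$ becomes a constant diagram of finite sets
over $\tX$, so $A_D$ becomes a constant finite group there. The map
$\tX\to X$ is affine and faithfully flat, and a morphism that is finite
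\'etale after such a base change is finite \'etale
\cite[2.7.1, 17.7.3]{EGA}. Hence $\upi(X)$ is a group object among the
covering spaces of $X$, as it is in topology.

\end{document}
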